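\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}

\title{Unimodular Triangulations of Zonotopes\\ via Empty Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codenotti and Santos asked whether every three-dimensional lattice parallelepiped has a unimodular triangulation. We prove that it does as soon as one of its three edge vectors has sufficiently large lattice length. The threshold is explicit and depends only on the projection along that edge. When the projection has primitive sides, the threshold is governed by the sum of the partial quotients of a continued fraction. More generally, every three-dimensional lattice zonotope acquires a unimodular triangulation when it is stretched far enough in a single, arbitrary, lattice direction. This fails for general lattice polytopes. The main step is an insertion procedure, driven by empty rectangles in the plane, that only ever creates unimodular tetrahedra. We do not settle the question when all three edges are short.
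\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Lambda\subset\R^3$ be a lattice. A lattice tetrahedron is \emph{unimodular} if its edge vectors at a vertex form a basis of $\Lambda$. Triangulations of a lattice $3$-polytope $P$ into unimodular tetrahedra correspond to toric crepant resolutions of the Gorenstein fourfold defined by the cone over $P$. Unlike triangulations of polygons into unimodular triangles, they need not exist.

Most general existence theorems require dilating $P$. Knudsen--Mumford--Waterman~\cite{KKMS} showed that some dilate $kP$ has a unimodular triangulation. In dimension three, Kantor--Sarkaria~\cite{KS} showed that $k=4$ works, and Santos--Ziegler~\cite{SZ} extended this to all $k\geq6$. A second source of examples is the chimney construction \cite{HPPS}, see also \cite{BDGM}. It applies to a polytope bounded above and below by graphs of \emph{integral} affine functions. Zonotopes generated by unimodular systems are known to have even quadratic triangulations \cite{UZ}.

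For an arbitrary lattice parallelepiped none of these results applies. Its vertex cones can be arbitrary simplicial cones, and its facets need not be graphs of integral functions. Codenotti--Santos proved that it can be covered by unimodular tetrahedra, and asked whether it can be triangulated by them \cite[Theorem~1.2 and Question~1.4]{CS}. The purpose of this paper is to give a partial answer: dilation in all three directions can be replaced by stretching in one.

Let $C$ be a lattice parallelepiped with an edge vector $ku$, where $u\in\Lambda$ is primitive and $k\geq1$. Projecting along $u$ gives a lattice parallelogram $Q$ with respect to $N=\Lambda/\Z u$. Choose coordinates in which $Q=[0,1]^2$. Consider the primitive lattice segments $[v,w]\subset Q$, not contained in $\partial Q$, for which the axis-parallel rectangle with opposite corners $v,w$ has no point of $N$ in its interior. Let $s(Q)$ be the number of pairs $\pm(w-v)$ that occur.

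\begin{Theorem}[Theorem~\ref{thm:para}]\label{thm:A}
If $k\geq2s(Q)+1$, then $C$ has a unimodular triangulation.
\end{Theorem}

The other two edges of $C$ are allowed to be primitive. Suppose that $Q$ has primitive sides and area $r>1$, so that $N=\Z^2+\Z\cdot\frac1r(1,a)$ with $0<a<r$ and $\gcd(a,r)=1$.

\begin{Corollary}[Corollary~\ref{cor:cf}]
If $r/a=[q_1;q_2,\dots,q_n]$ and $k>2(q_1+\dots+q_n)$, then $C$ has a unimodular triangulation.
\end{Corollary}

The sum of the partial quotients is $O(\log^2r)$ on average over $1\leq a\leq r$ \cite{YK}. Thus the required length is typically very small compared with the area of the cross-section.

The same method applies to every zonotope and every direction.

\begin{Theorem}[Theorem~\ref{thm:zono}]\label{thm:B}
Let $P$ be a lattice $3$-polytope and let $u$ be a primitive vector. Suppose that every facet of $P$ that is not parallel to $u$ is centrally symmetric, as is the case when $P$ is a zonotope. Then $P+[0,ku]$ has a unimodular triangulation for all sufficiently large integers $k$.
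\end{Theorem}

Example~\ref{ex:prism} shows that the hypothesis on facets cannot be omitted.

To illustrate the construction, take $\Lambda=\Z^3+\Z\cdot\frac17(1,2,4)$, $u=(1,0,0)$ and $C=[0,k]\times[0,1]^2$. We start with the floor $x=0$, cut along a diagonal, and add the lattice points above it in order of height. A new point is joined to each exposed triangle whose bounding rectangle, in the $(y,z)$-plane, contains its projection. The first point $p=\frac17(1,2,4)$ is joined to both floor triangles. The second point $\frac17(2,4,1)$ is joined to
\[
\conv\big((0,0,0),(0,1,0),p\big)\qquad\text{and}\qquad\conv\big((0,1,0),(0,1,1),p\big).
\]
All four tetrahedra have determinant $\pm\frac17$ and so are unimodular.

In Section~\ref{sec:floor} we show that this always happens, and that the tetrahedra never overlap. Below height $1$ the procedure reaches a surface that projects to a unimodular triangulation of $Q$. Working downwards from the ceiling gives a second such surface. In Section~\ref{sec:main} we connect the two by realising planar flips as tetrahedra. This is the only step that uses the length of the edge.

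Several ingredients have earlier sources. The test for unimodularity comes from \cite{CS} and rests on White's classification of empty tetrahedra \cite{White}. The insertion step is modelled on the Bowyer--Watson algorithm \cite{Bowyer,Watson}, with bounding rectangles in place of circumcircles. Triangulations by diagonals of empty rectangles appear in the theory of veering triangulations \cite{Gueritaud}. Section~\ref{sec:flips} is a form of Lawson's flip algorithm \cite{Lawson}, and raising one vertex at a time is the move behind the chimney construction.

\section{Sheets and stacks}

\subsection{Setup}

Fix a primitive vector $u\in\Lambda$, which we regard as pointing upwards. Let $\pi$ be the projection along $u$ and put $N=\pi(\Lambda)$. Let $Q$ be a lattice polygon for $N$. A triangulation of $Q$ is \emph{full} if its vertex set is $Q\cap N$. The triangles of a full triangulation are unimodular.

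\begin{Definition}
A \emph{sheet} over $Q$ is a lattice triangulation of $Q$ together with a lift of each vertex to $\Lambda$. We identify it with the resulting triangulated surface in $\R^3$.

Suppose that a sheet $\Sigma'$ lies weakly above a sheet $\Sigma$. A \emph{stack} from $\Sigma$ to $\Sigma'$ is a geometric simplicial complex with vertices in $\Lambda$ such that
\begin{itemize}
\item its support is the closed region between $\Sigma$ and $\Sigma'$,
\item it contains $\Sigma$ and $\Sigma'$ as subcomplexes,
\item all its tetrahedra are unimodular.
\end{itemize}
\end{Definition}

The union of a stack from $\Sigma$ to $\Sigma'$ and a stack from $\Sigma'$ to $\Sigma''$ is a stack, because the two supports meet exactly in the common subcomplex $\Sigma'$. A stack from the lower boundary of a $3$-polytope to its upper boundary is a unimodular triangulation of the polytope.

\subsection{Coning}

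\begin{Lemma}\label{lem:cone}
Let $\Sigma$ be a sheet over $Q$ with underlying triangulation $T$. Let $m\in\Lambda$ be such that $\pi(m)\in Q$ is not a vertex of $T$. Let $D$ be a nonempty union of triangles of $T$, and assume:
\begin{itemize}
\item[$(*)$] for every edge $f$ of $\partial D$, the point $\pi(m)$ lies strictly on the inner side of the line spanned by $f$, unless $f\subset\partial Q$ and $\pi(m)\in f$.
\end{itemize}
Then the triangles $\conv(\pi(m),f)$, where $f$ runs over the edges of $\partial D$ not containing $\pi(m)$, triangulate $D$. Lifting $\pi(m)$ to $m$ gives a new sheet $\Sigma'$.

Suppose moreover that $m$ lies strictly above the plane of each triangle of $\Sigma$ over $D$. Then $\Sigma$, together with the cone from $m$ over $\Sigma|_D$, is a simplicial complex that contains $\Sigma'$ and fills the region between $\Sigma$ and $\Sigma'$.
\end{Lemma}

\begin{proof}
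By $(*)$, the segment from a generic point of $D$ to $\pi(m)$ cannot leave $D$. Hence $D$ is star-shaped about $\pi(m)$. No edge of $\partial D$ is radial, apart from the possible exceptional one. This proves the first assertion.

Parameterise a ray from $\pi(m)$ by $t$, so that it meets $D$ for $0\leq t\leq t_0$. Let $h(t)$ be the height of $\Sigma$ along the ray and let $h_m$ be the height of $m$. On an interval where $h(t)=\lambda t+\mu$, the hypothesis gives $\mu<h_m$. Therefore $(h(t)-h_m)/t$ is strictly increasing on $(0,t_0]$.

It follows that the segments from $m$ to distinct points of $\Sigma|_D$ meet only in $m$, and that each meets $\Sigma$ only at its other endpoint. Over the given ray they fill the region between $\Sigma$ and the segment for $t=t_0$, which lies in $\Sigma'$. This proves the second assertion.
\end{proof}

\subsection{Empty tetrahedra}

A lattice tetrahedron is \emph{empty} if its only lattice points are its vertices $p_1,\dots,p_4$. Put $p_i^*=\frac12(p_1+p_2+p_3+p_4)-p_i$.

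\begin{Lemma}[{\cite[Lemma~2.2]{CS}}]\label{lem:CS}
If $\conv(p_1,\dots,p_4)$ is empty and not unimodular, then for each $i$ the tetrahedron $\con(p_i^*,p_j:j\neq i)$ contains a lattice point other than $p_1,\dots,p_4$.
\end{Lemma}

The next statement is proved by the argument of \cite[Lemma~2.3]{CS}.

\begin{Corollary}\label{cor:box}
Let $B$ be a closed parallelepiped, not necessarily a lattice one, whose lattice points are exactly the four vertices of a tetrahedron. Then this tetrahedron is unimodular.
\end{Corollary}

\begin{proof}
Let $f$ be a linear function. Number the vertices so that the values $f_i=f(p_i)$ are weakly increasing, and put $\sigma=\frac12\sum f_i$. Then $f(p_i^*)=\sigma-f_i$. This number lies in $[f_1,f_4]$ for $i=2,3$. It does so for $i=1$ if $\sigma\leq f_1+f_4$, and for $i=4$ if $\sigma\geq f_1+f_4$.

So each of the three slabs that define $B$ omits at most one $p_i^*$. Hence $B$ contains some $p_i^*$, and Lemma~\ref{lem:CS} applies.
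\end{proof}

\subsection{Thin triangulations}\label{sec:thin}

Now let $Q=[0,1]^2$, with coordinates $(y,z)$ and $N\supset\Z^2$. To break ties we use
\[
\ty=y+\varepsilon z,\qquad \tz=z-\varepsilon y
\]
for an irrational $\varepsilon>0$. Both functions are injective on $N$. For a finite set $A\subset N$, let $\bx(A)$ be the smallest closed rectangle containing $A$ that is axis-parallel in the coordinates $(\ty,\tz)$. We take $\varepsilon<1$ so small that
\begin{itemize}
\item $\bx(A)\cap N\subset Q$ whenever $A\subset Q\cap N$,
\item every strict inequality between $y$-coordinates, or between $z$-coordinates, of points of $Q\cap N$ also holds for $\ty$, or for $\tz$, respectively.
\end{itemize}

\begin{Definition}
A lattice triangulation of $Q$ is \emph{thin} if, for each edge $vw$, the only vertices in $\bx(v,w)$ are $v$ and $w$.
\end{Definition}

Cutting $Q$ along the diagonal from $(0,0)$ to $(1,1)$ gives a thin triangulation.

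\begin{Lemma}\label{lem:shape}
Let $\tau$ be a triangle of a thin triangulation.
\begin{enumerate}
\item[(a)] After changing the signs of $\ty,\tz$ if necessary, the vertices of $\tau$ can be named $a,b,c$ so that
\begin{equation}\label{eq:shape}
\ty(a)<\ty(c)<\ty(b),\qquad \tz(a)<\tz(b)<\tz(c).
\end{equation}
\item[(b)] A point of $\bx(\tau)$ lies strictly beyond at most one side of $\tau$. If it lies on or beyond the line of a side $f$, then it lies in $\bx(f)$.
\item[(c)] The rectangle $\bx(\tau)$ is the union of the boxes of the three sides. In particular it contains no vertex of the triangulation other than $a,b,c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By thinness, the vertex $c$ with the middle value of $\ty$ differs from the vertex $b$ with the middle value of $\tz$. The third vertex $a$ is extreme for both functions, which gives (a).

Thus $a$ is the south-west corner of $\bx(\tau)$, the vertex $b$ is on its east side, and $c$ is on its north side. The sides $ab$, $ac$, $bc$ cut off right triangles with disjoint interiors at the other three corners. Each of these is half of the box of the corresponding side, which gives (b).

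Finally, $\bx(a,b)$ covers the part of $\bx(\tau)$ where $\tz\leq\tz(b)$, and $\bx(a,c)$ covers the part where $\ty\leq\ty(c)$. What remains lies in $\bx(b,c)$.
\end{proof}

\section{Filling above a parallelogram}\label{sec:floor}

Let $F$ be a lattice parallelogram that is not parallel to $u$. Choose coordinates in which $u=(1,0,0)$ and $F=\{0\}\times Q$ with $Q=[0,1]^2$. We call $F$ the \emph{floor} and $x$ the \emph{height}. We have $x(\Lambda)=\frac1q\Z$ for some integer $q\geq1$.

Choose a linear function $\tx$, injective on $\Lambda$, such that $\tx-x$ depends only on $(y,z)$ and has absolute value less than $\frac1{3q}$ on $Q$. For lattice points $v,w$ over $Q$, the inequality $x(v)<x(w)$ then implies $\tx(v)<\tx(w)$.

Each point of $Q\cap N$ has exactly one lift with $0\leq x<1$. Let $\mathcal V$ be the set of these lifts.

\subsection{Insertion procedure}

\begin{Algorithm}\label{alg}
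Start with $F$ cut along the diagonal from $(0,0,0)$ to $(0,1,1)$. Treat the other points $m\in\mathcal V$ in increasing order of $\tx$, as follows.
\begin{enumerate}
\item Call an edge or triangle of the current triangulation of $Q$ \emph{hit} if its box contains $\pi(m)$. Let $D$ be the union of the hit triangles.
\item If $x(m)>0$, join $m$ to the lift of every hit triangle.
\item Retriangulate $D$ by joining $\pi(m)$ to its boundary, and lift $\pi(m)$ to $m$.
\end{enumerate}
\end{Algorithm}

The points with $x(m)=0$ are treated first, and merely subdivide $F$. Consequently, when a point with $x(m)>0$ is treated,
\begin{equation}\label{eq:window}
\text{the current vertices are exactly the $v\in\Lambda$ over $Q$ with $x(v)\geq0$ and $\tx(v)<\tx(m)$.}
\end{equation}

The next three lemmas justify the algorithm. In each of them the current triangulation is assumed to be thin.

\subsection{The planar step}

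\begin{Lemma}\label{lem:planar}
The set $D$ is nonempty and satisfies $(*)$. Step~3 loses no vertex and produces a thin triangulation.
\end{Lemma}

\begin{proof}
Write $p=\pi(m)$. A triangle containing $p$ is hit, so $D\neq\emptyset$.

Suppose that $p$ is on or beyond the line of a side $f$ of a hit triangle. By Lemma~\ref{lem:shape}(b), the edge $f$ is hit. If $f$ is an interior edge of $Q$, the triangle on its other side is hit too, so $f$ is not an edge of $\partial D$. If $f\subset\partial Q$, then $p$ lies both on the line of $f$ and in $\bx(f)$, so $p\in f$. This proves $(*)$.

Suppose that an old vertex $v$ is interior to $D$. Some hit triangle $\tau$ at $v$ contains $v+\delta(v-p)$ for small $\delta>0$. As $\bx(\tau)$ contains this point and also $p$, it has $v$ in its interior. This contradicts \eqref{eq:shape}. Hence every old vertex in $D$ lies on $\partial D$ and remains a vertex.

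An old edge that is hit either separates two hit triangles, or lies in $\partial Q$. In the second case it contains $p$, since every lattice point in the box of an axis-parallel segment of $Q$ lies on that segment. In both cases the edge is removed. So the surviving old edges still satisfy the thinness condition.

A new edge has the form $pv$, where $v$ is a vertex of a hit triangle $\tau$, and $\bx(p,v)\subset\bx(\tau)$. By Lemma~\ref{lem:shape}(c), the only old vertices that could lie in $\bx(p,v)$ are those of $\tau$. Each of the two vertices other than $v$ is the unique lattice point on one side of $\bx(\tau)$, so neither lies in $\bx(p,v)$.
\end{proof}

\subsection{Orientation}

The point $\pi(m)$ may lie outside a hit triangle. So the fact that $m$ is at least as high as the three vertices does not by itself place $m$ above their plane. To prove that it is above, we use translations of $\Lambda$.

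\begin{Lemma}\label{lem:above}
If $x(m)>0$, then $m$ lies strictly above the plane of the lift of every hit triangle.
\end{Lemma}

\begin{proof}
For $v\in\Lambda$ write $x_v=x(v)$ and $\bar v=\pi(v)$. We first show that
\begin{equation}\label{eq:sum}
x_m>x_v+x_w\qquad\text{for every edge $vw$ of the sheet whose projection is hit.}
\end{equation}
The lattice point $m'=v+w-m$ projects into $\bx(\bar v,\bar w)\setminus\{\bar v,\bar w\}$. By thinness it is not a current vertex. On the other hand $\tx(m')<\tx(v)<\tx(m)$. So \eqref{eq:window} forces $x(m')<0$, which is \eqref{eq:sum}.

Now let $abc$ be the lift of a hit triangle, with its vertices named as in \eqref{eq:shape}. Write
\[
\bar m=\alpha\bar a+\beta\bar b+\gamma\bar c,\qquad\alpha+\beta+\gamma=1.
\]
We must show that $H=\alpha x_a+\beta x_b+\gamma x_c$ is less than $x_m$. The heights $x_a,x_b,x_c$ lie in $[0,x_m]$. By Lemma~\ref{lem:shape}(b), at most one of $\alpha,\beta,\gamma$ is negative. In the coordinates $(\ty,\tz)$, the vectors $\bar b-\bar a$ and $\bar c-\bar a$ have signs $(+,+)$, while $\bar b-\bar c$ has signs $(+,-)$.

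\emph{Case 1: $\alpha,\beta,\gamma\geq0$.} By Lemma~\ref{lem:shape}(c) some side is hit. By \eqref{eq:sum}, both its endpoints have height less than $x_m$. The coefficient of the third vertex is less than $1$, because $\bar m$ is not a vertex. Hence $H<x_m$.

\emph{Case 2: $\alpha<0$.} The side $bc$ is hit, so
\[
\bar m-\bar b=(\beta-1)(\bar b-\bar a)+\gamma(\bar c-\bar a)
\]
has negative $\ty$-coordinate. Since $\gamma\geq0$, this gives $\beta<1$. Symmetrically $\gamma<1$. Therefore $H\leq x_b+x_c<x_m$.

\emph{Case 3: $\gamma<0$.} The side $ab$ is hit, so by \eqref{eq:sum} it suffices to prove $H\leq x_a+x_b$. The vector
\[
\bar m-\bar a=\beta(\bar b-\bar c)+(1-\alpha)(\bar c-\bar a)
\]
has positive $\tz$-coordinate and $\beta\geq0$. Hence $0\leq\alpha<1$. If $\beta\leq1$ we are done.

Suppose that $\beta>1$, and consider the lattice point $n=c+m-b$. The vector $\bar c-\bar n=\bar b-\bar m$ has signs $(+,+)$. We also have
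\[
\bar n-\bar a=(\bar m-\bar a)+(\bar c-\bar b)=(\beta-1)(\bar b-\bar c)+(1-\alpha)(\bar c-\bar a).
\]
The middle expression has positive $\tz$-coordinate, and the last has positive $\ty$-coordinate. So $\bar n$ lies in the interior of $\bx(\bar a,\bar c)$, and by thinness $n$ is not a current vertex.

Since $x_n\geq x_c\geq0$, statement \eqref{eq:window} gives $\tx(n)\geq\tx(m)$. This says $\tx(c)\geq\tx(b)$, and hence $x_c\geq x_b$. As $\gamma<0$, we conclude that
\[
H\leq\alpha x_a+(\beta+\gamma)x_b=\alpha x_a+(1-\alpha)x_b\leq x_a+x_b.
\]

\emph{Case 4: $\beta<0$.} This is Case 3 with $b,c$ and $\ty,\tz$ interchanged.
\end{proof}

\subsection{Unimodularity}

\begin{Lemma}\label{lem:unimod}
Every tetrahedron created in Step~2 is unimodular.
\end{Lemma}

\begin{proof}
Let $abc$ be the lift of a hit triangle $\tau$. By Lemma~\ref{lem:above}, the points $a,b,c,m$ are affinely independent. Let $B$ be their bounding box in the coordinates $(\tx,\ty,\tz)$.

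A lattice point $v\in B$ projects into $\bx(\tau)$, and hence into $Q$. It satisfies $-\frac1{3q}<\tx(v)\leq\tx(m)$. Thus $x(v)>-\frac2{3q}$, and so $x(v)\geq0$. By \eqref{eq:window}, either $v=m$ or $v$ is a current vertex. In the latter case $v\in\{a,b,c\}$ by Lemma~\ref{lem:shape}(c). Now apply Corollary~\ref{cor:box}.
\end{proof}

\begin{Proposition}\label{prop:floor}
There is a stack from a triangulation of $F$ that uses all its lattice points to a sheet with vertex set $\mathcal V$ whose underlying triangulation is full and thin.

Over a side of $Q$, the stack has exactly one triangle for each point $m\in\mathcal V$ over that side with $x(m)>0$. Its other two vertices are found by moving from $\pi(m)$ along the side, in each direction, to the first point of $\mathcal V$ of strictly smaller height.
\end{Proposition}

\begin{proof}
The first assertion follows by induction from Lemmas~\ref{lem:cone}, \ref{lem:planar}, \ref{lem:above} and~\ref{lem:unimod}.

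A triangle over a side of $Q$ is created precisely when $x(m)>0$ and $\pi(m)$ subdivides a boundary edge. The endpoints of the lifted edge are the nearest previously treated points. They have strictly smaller height than $m$ by \eqref{eq:sum}, and all points of strictly smaller height have already been treated.
\end{proof}

In particular, the triangulation of a vertical wall does not depend on $\tx,\ty,\tz$.

\section{Unimodular triangulations}\label{sec:main}

It remains to connect two full sheets. We first connect their projections by flips, and then lift the flips.

\subsection{Rounds of flips}\label{sec:flips}

Let $Q$ be any lattice polygon and let $\ty$ be a linear function that is injective on $N$. If two triangles of a full triangulation form a parallelogram, a \emph{flip} replaces their common edge by the other diagonal. A \emph{round} is a set of simultaneous flips in parallelograms with disjoint interiors. The reverse of a round is again a round.

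The \emph{span} of an edge $ab$ is $|\ty(a)-\ty(b)|$. An interior edge is \emph{reducible} if it has the largest span in both adjacent triangles.

\begin{Lemma}\label{lem:flips}
A reducible edge of a full triangulation can be flipped, and the flip decreases its span. There is exactly one full triangulation $T_0$ without reducible edges, and every full triangulation is connected to $T_0$ by flips.
\end{Lemma}

\begin{proof}
Let $ab$ be an interior edge with adjacent triangles $abc$ and $abd$. Rescale $\ty$ to an affine function $\ell$ with $\ell(a)=0$ and $\ell(b)=1$. Both triangles are unimodular, so $c+d-2a$ is an integer multiple of $b-a$. The multiple is $\ell(c)+\ell(d)$. Neither $\ell(c)$ nor $\ell(d)$ is an integer.

The edge is reducible exactly when $\ell(c),\ell(d)\in(0,1)$. In that case their sum is $1$, so $c+d=a+b$, and the other diagonal has smaller span. Flipping reducible edges must therefore terminate.

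Put $g=\ell(\ell-1)$. If $ab$ is not reducible, then $g(c)+g(d)>0$. This is clear if neither $\ell(c)$ nor $\ell(d)$ lies in $(0,1)$. If, say, $\ell(c)=\theta\in(0,1)$, then $\ell(d)\leq-\theta$ or $\ell(d)\geq2-\theta$, and so $g(d)>\theta(1-\theta)=-g(c)$.

The midpoint of $cd$ lies on the line $ab$, and $g(a)=g(b)=0$. So the inequality says that the piecewise linear interpolation of $\ty^2$ is strictly convex across $ab$. A full triangulation without reducible edges is therefore the regular subdivision induced by the heights $\ty^2$, and is unique.
\end{proof}

\begin{Lemma}\label{lem:rounds}
Let $Q=[0,1]^2$, with $\ty,\tz$ as in Section~\ref{sec:thin}. A full thin triangulation is connected to $T_0$ by at most $s(Q)$ rounds.
\end{Lemma}

\begin{proof}
We first check that flipping a reducible edge $ab$ to $cd$ preserves thinness. The values $\ty(c),\ty(d)$ lie between $\ty(a)$ and $\ty(b)$. By thinness, $\tz(c)$ and $\tz(d)$ lie outside the interval between $\tz(a)$ and $\tz(b)$. They lie on opposite sides of it, because $c+d=a+b$. Hence
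\[
\bx(c,d)\subset\bx(a,b,c)\cup\bx(a,b,d),
\]
and $\bx(c,d)$ contains neither $a$ nor $b$. Thinness now follows from Lemma~\ref{lem:shape}(c).

By the choice of $\varepsilon$, the vector of an interior edge of a full thin triangulation belongs to one of the $s(Q)$ pairs $\pm e$ of Section~\ref{sec:intro}. List these pairs in order of decreasing span. For each pair in turn, flip all reducible edges with that vector. This is a round, since a triangle has only one side of largest span.

Apart from the removed diagonals, all sides of the triangles destroyed or created in this round have span smaller than that of $e$. So the round does not change the triangles adjacent to any surviving edge of equal or larger span. By induction, no edge of span at least that of $e$ is reducible afterwards. At the end we have reached $T_0$.
\end{proof}

\subsection{Lifting flips}

Let $Q$ again be any lattice polygon. Let $\tx$ be a linear function, injective on $\Lambda$, with $\tx(u)=1$. For $v\in N$ and $t\in\R$, let $v_t$ be the unique lift of $v$ with $t\leq\tx(v_t)<t+1$. A full triangulation $T$ of $Q$, with these lifts, is a sheet that we denote by $\Sigma(T,t)$.

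We may \emph{raise} a vertex $v$ of a full sheet to $v+u$. The region between the old and new sheets is triangulated by the tetrahedra $\conv(v,v+u,a,b)$, one for each triangle $vab$ of the old sheet. These are unimodular because $vab$ projects to a unimodular triangle. So raising a vertex gives a stack.

As $t$ increases, $\Sigma(T,t)$ changes by raising one vertex at a time. Hence there is a stack from $\Sigma(T,t)$ to $\Sigma(T,t')$ whenever $t\leq t'$.

\begin{Lemma}\label{lem:sweep}
If $T'$ is obtained from the full triangulation $T$ by one round, then for every $t$ there is a stack from $\Sigma(T,t)$ to $\Sigma(T',t+1)$.
\end{Lemma}

\begin{proof}
For a flip in the round that replaces $ab$ by $cd$, put
\[
\delta(\rho)=\tx(c_\rho)+\tx(d_\rho)-\tx(a_\rho)-\tx(b_\rho).
\]
Since $a+b=c+d$, we have $c_\rho+d_\rho-a_\rho-b_\rho=\delta(\rho)u$ with $\delta(\rho)\in\Z$. All four values of $\tx$ lie in $[\rho,\rho+1)$, so $\delta(\rho)\in\{-1,0,1\}$.

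For each $v$, the function $\tx(v_\rho)-\rho$ has period $1$ and mean $\frac12$. Hence $\delta$ has period $1$ and mean $0$. It is a nonconstant step function, because the four vertices are raised at different times. Therefore $\delta=1$ on some open subinterval of $(t,t+1)$.

Choose a time $\rho$ in this subinterval at which no vertex is raised. The point $d_\rho-u$ lies in the plane of $a_\rho,b_\rho,c_\rho$, and the triangle $abc$ is unimodular. So $\conv(a_\rho,b_\rho,c_\rho,d_\rho)$ is a unimodular tetrahedron. Its two lower faces project to the triangles with side $ab$, and its two upper faces project to the triangles with side $cd$. Placing it on the sheet performs the flip.

Now let time run from $t$ to $t+1$. Raise the vertices as they become due, and perform each flip at its chosen time. The flips do not interfere with one another, since their parallelograms have disjoint interiors.
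\end{proof}

\subsection{Summary}

\begin{Theorem}\label{thm:para}
Let $C$ be a three-dimensional lattice parallelepiped with an edge vector $ku$, where $u$ is primitive. Let $Q$ be its projection along $u$. If $k\geq2s(Q)+1$, then $C$ has a unimodular triangulation.
\end{Theorem}

\begin{proof}
Write $C=[0,k]\times Q$, choose $q$ and $\tx$ as in Section~\ref{sec:floor}, and put $\eta=\frac1{2q}$. The lifts with $0\leq x<1$ are exactly those with $-\eta\leq\tx<1-\eta$. So Proposition~\ref{prop:floor} gives a stack from the floor to $\Sigma(T,-\eta)$, for some full thin triangulation $T$.

The point reflection in the centre of $C$ preserves $\Lambda$ and preserves thinness. It carries this stack to a stack that ends at the ceiling and starts at a sheet whose vertices satisfy $k-1<x\leq k$. That sheet is $\Sigma(T',k-1+\eta)$ for a full thin triangulation $T'$.

By Lemma~\ref{lem:rounds}, we can pass from $T$ through $T_0$ to $T'$ in at most $2s(Q)\leq k-1$ rounds. Apply Lemma~\ref{lem:sweep} to each round, and raise vertices during the remaining time. This gives a stack from $\Sigma(T,-\eta)$ to $\Sigma(T',k-1+\eta)$. The union of the three stacks is a unimodular triangulation of $C$.
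\end{proof}

\begin{Corollary}\label{cor:cf}
Suppose that $Q=[0,1]^2$ and $N=\Z^2+\Z\cdot\frac1r(1,a)$, with $0<a<r$ and $\gcd(a,r)=1$. If $r/a=[q_1;q_2,\dots,q_n]$ and $k>2(q_1+\dots+q_n)$, then $C$ has a unimodular triangulation.
\end{Corollary}

\begin{proof}
The only lattice points on $\partial Q$ are its corners. The diagonals of $Q$ do not contribute to $s(Q)$, because $Q$ has interior lattice points. So a contributing vector $e$ has both coordinates of absolute value less than $1$.

The lattice $N$ has no nonzero axis-parallel vector of length less than $1$. Hence both coordinates of $e$ are nonzero, and the closed rectangle spanned by $e$ contains no lattice points other than $0$ and $e$. Up to sign, $e$ is therefore an interior element of the Hilbert basis of the first or the second quadrant.

The numbers of such elements are the lengths of the Hirzebruch--Jung continued fractions of $r/a$ and $r/(r-a)$. If the ordinary expansion of $r/a$ is written with $n$ even, which does not change $\sum q_i$, these lengths are $q_2+q_4+\dots+q_n$ and $q_1+q_3+\dots+q_{n-1}$; see \cite{PP}. Thus $s(Q)\leq\sum q_i$.
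\end{proof}

\begin{Theorem}\label{thm:zono}
Let $P$ be a lattice $3$-polytope and let $u$ be a primitive vector. Suppose that every facet of $P$ not parallel to $u$ is centrally symmetric. Then $P+[0,ku]$ has a unimodular triangulation for all sufficiently large integers $k$.
\end{Theorem}

\begin{proof}
Put $Q=\pi(P)$. A centrally symmetric lattice polygon is a Minkowski sum of lattice segments, so it can be tiled by lattice parallelograms. Tile each lower facet of $P$ in this way, and apply Proposition~\ref{prop:floor} to every tile.

The resulting complexes fit together. Indeed, two tiles can meet only in a lattice point or a lattice segment. Over a lattice point of its floor, each complex consists of that point alone. Between two consecutive lattice points of a common segment, each complex is given by the rule in Proposition~\ref{prop:floor}. That rule involves only heights above the segment, measured in multiples of $u$, so it is the same for both tiles.

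We obtain a stack from the lower boundary of $P$ to a full sheet $\Sigma_-$ over $Q$. Using $-u$ in place of $u$, we also obtain a stack from a full sheet $\Sigma_+$ to the upper boundary of $P$. Let $T_-$ and $T_+$ be the underlying triangulations.

Choose a linear function $\tx$, injective on $\Lambda$, with $\tx(u)=1$. For sufficiently large $t_-$, raising vertices gives a stack from $\Sigma_-$ to $\Sigma(T_-,t_-)$. For sufficiently negative $t_+$, it gives a stack from $\Sigma(T_+,t_+)$ to $\Sigma_+$. By Lemma~\ref{lem:flips}, some number $R$ of rounds connects $T_-$ to $T_+$. None of these choices depends on $k$.

Let $k\geq R+t_--t_+$. Lemma~\ref{lem:sweep} gives a stack from $\Sigma(T_-,t_-)$ to
\[
\Sigma(T_+,t_++k)=\Sigma(T_+,t_+)+ku.
\]
Translate the two upper stacks by $ku$ and take the union of all five. The result is a stack from the lower boundary of $P+[0,ku]$ to its upper boundary.
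\end{proof}

\begin{Example}\label{ex:prism}
Let $\Lambda=\Z^3+\Z g$ with $g=\frac13(1,2,2)$. The vector $e_1$ is primitive. Consider the triangular prism
\[
P_k=\conv(0,e_2,e_3)+[0,ke_1],\qquad k\geq1.
\]
Its tangent cone at $0$ is the nonnegative orthant. If $P_k$ had a unimodular triangulation, the tetrahedra at $0$ would span unimodular cones covering this orthant. Then $g$ would be a sum of lattice points of $P_k$.

The only lattice points in $[0,1)^3$ are $0$, $g$ and $\frac13(2,1,1)$. So $g$ is not a sum of two nonzero lattice points of the orthant. Also $g\notin P_k$, because its last two coordinates sum to $\frac43$. Hence no $P_k$ has a unimodular triangulation.
\end{Example}

\section{Future directions}

We leave three questions open.
\begin{itemize}
\item Can the hypothesis on $k$ be removed? Proposition~\ref{prop:floor} needs no such hypothesis. For $k=1$, however, we have no argument that the sheets built from the floor and the ceiling can be made to match. Question~1.4 of \cite{CS} thus remains unresolved for parallelepipeds in which all three edges fail the bound of Theorem~\ref{thm:para}.
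\item Can the triangulations of Theorem~\ref{thm:zono} be chosen regular, so that the corresponding crepant resolutions are projective?
\item For which pairs $(P,u)$ does $P+[0,ku]$ eventually have a unimodular triangulation? Example~\ref{ex:prism} and Theorem~\ref{thm:zono} show that the answer depends on the facets transverse to $u$.
\end{itemize}

\end{document}
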